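\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=magenta,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand*{\QEDA}{\hfill\ensuremath{\Diamond}}

\begin{document}
\title[The dimension of correlated equilibrium polytopes]{On the distribution of the dimension of correlated equilibrium polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the dimension of the correlated equilibrium polytope is distributed over the space of finite games, equipped with the Gaussian measure. For $n$ players with $d$ strategies each, we determine the exponential rate of the entire lower tail, uniformly as $d^n\to\infty$. It is the same as the rate for iterated elimination of strictly dominated strategies. In particular, the correlated equilibrium is unique with probability $d^{-(1+o(1))(d^n-1)/(d-1)}$. For arbitrary formats $d_1\geq\dots\geq d_n$, we show that in almost all large games the polytope is full-dimensional on the undominated strategies. Full-dimensionality itself has a sharp threshold at $\log d_1=c^*d_2\cdots d_n$, for an explicit constant $c^*\approx 0.0813$.
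\end{abstract}
\maketitle

\section{Introduction}

A correlated equilibrium, in the sense of Aumann \cite{Aumann}, is a lottery over strategy profiles such that a player who is told only their own component has no reason to play anything else. For a finite game $G$ these lotteries form a polytope $P_G$, and its dimension is a first measure of how much the concept predicts. If $P_G$ is full-dimensional, then no profile is ruled out. If $P_G$ is a point, then this point is a Nash equilibrium that can be found by linear programming. It is also the limit of the empirical play under regret matching \cite{HMC}, and it is robust to incomplete information \cite{KM}. Viossat studied both extremes \cite{Viossat03,Viossat08} and proved that the second is an open condition.

Brandenburg, Hollering and Portakal \cite[Section 4]{BHP} showed that the games with a full-dimensional polytope form a semialgebraic set. They computed this set for $2\times2$ and $2\times3$ games and pointed out that it is not understood in general. Draisma, Hoyer and Portakal \cite{DHP} then proved a dichotomy: for a generic game, $P_G$ is either a point or the full-dimensional polytope of a subgame. This leaves open which alternative holds, for which subgame, and how often.

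We answer these questions for large games. The games for which $P_G$ has a given dimension form a cone in the space of payoffs, and we measure such a cone by its solid angle. Equivalently, we draw all payoffs independently from the standard normal distribution, as in McLennan's count of Nash equilibria \cite{McLennan}. We call the result a \emph{Gaussian game}. Let $\tau(G)$ be the number of profiles that survive iterated elimination of strategies strictly dominated by a pure strategy. One always has $\dim P_G<\tau(G)$. Our main theorem says that, on the exponential scale, this elementary obstruction accounts for the whole lower tail of the dimension.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro1}
Let $G$ be a Gaussian game with $n\geq2$ players and $d\geq2$ strategies each. For $1\leq t<d^n$, let $ad^m$ be the leading term of $t$ in base $d$. As $d^n\to\infty$, uniformly in $n$, $d$ and $t$,
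\[
-\log\PP(\dim P_G<t)\ \sim\ -\log\PP(\tau(G)\leq t)\ \sim\ d^m\log(d-a+1)+\sum_{j=m+1}^{n-1}d^j\log d .
\]
In particular,
\[
\PP(P_G\text{ is a point})=d^{-(1+o(1))\frac{d^n-1}{d-1}},\qquad
\PP(P_G\text{ is not full-dimensional})=2^{-(1+o(1))d^{n-1}}.
\]
\end{theorem}

The closest earlier work is that of Alon, Rudov and Yariv \cite{ARY} on dominance in random games. They proved, among other things, that a $d\times d$ game is dominance solvable with probability $d^{-\Theta(d)}$. An upper bound of this kind does not transfer to correlated equilibria, since a game can have a unique correlated equilibrium without having any dominated strategy. Every game close to Matching Pennies is an example. Theorem~\ref{thm:intro1} shows that including all such games does not change the exponent. To our knowledge, the size of Viossat's open set had not been determined before, even on this scale.

When the players have different numbers of strategies, the typical polytope need not be full-dimensional. Our second theorem identifies the subgame in the dichotomy of \cite{DHP} for almost all large games, with no restriction on the format.

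\begin{theorem}[Theorems~\ref{thm:typical} and~\ref{thm:threshold}]\label{thm:intro2}
Consider Gaussian $(d_1\times\dots\times d_n)$-games with $n\geq 2$ and $d_1\geq\dots\geq d_n\geq2$, where $d_1\cdots d_n\to\infty$ in any manner. Let $U_i$ be the set of strategies of player $i$ that are not strictly dominated by a mixed strategy. With probability tending to $1$,
\[
\dim P_G=|U_1|\cdots|U_n|-1 .
\]
The probability that $P_G$ is full-dimensional tends to $1$ if $\limsup\frac{\log d_1}{d_2\cdots d_n}<c^*$, and to $0$ if $\liminf\frac{\log d_1}{d_2\cdots d_n}>c^*$, where
\[
c^*:=\max_{0\leq\gamma\leq1}\ \gamma^2\log\frac{2}{1+\gamma}\approx0.0813 .
\]
\end{theorem}

Pei and Takahashi \cite{PT} showed that all strategies of a large square two-player game are rationalizable with high probability, under a moment condition on the payoffs. Being played in a correlated equilibrium is a stronger property, since the beliefs that justify the strategies must come from a common prior; compare \cite{BD}. By Theorem~\ref{thm:intro2}, this requirement excludes no further profile in almost all large games.

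The proof of Theorem~\ref{thm:intro1} starts from the dual vectors of Hart and Schmeidler \cite{HS}, Nau and McCardle \cite{NM} and Myerson \cite{Myerson}, which certify a loss of dimension. Its central step is a sharp, non-asymptotic bound on the measure of the games that a given vector certifies (Proposition~\ref{prop:sharp}). We derive this bound from the inequalities of Slepian and Brascamp--Lieb, and iterated dominance is the extremal case. To treat all dual vectors at once we use Maurey's sampling method \cite{Pisier}, familiar in game theory from \cite{LMM}. For two players there are too many dual vectors for this, and we supplement it with a direct construction.

\section{Preliminaries}

A game $G=(n,S,X)$ has $n\geq2$ players, the set of profiles $S=[d_1]\times\dots\times[d_n]$, and payoff tensors $X^{(i)}\in\RR^S$. We assume $d_1\geq\dots\geq d_n\geq2$ and set
\[
D:=d_1\cdots d_n,\qquad M:=D/d_1 .
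\]
We write $(\ell,s_{-i})$ for the profile obtained from $s$ by replacing $s_i$ with $\ell$. Logarithms are natural, $|\cdot|$ is the Euclidean norm on vectors, and $e_k$ is a standard basis vector. For $i\in[n]$ and distinct $k,\ell\in[d_i]$, put
\[
H^{(i)}_{k,\ell}(p):=\sum_{s\in S,\ s_i=k}p_s\bigl(X^{(i)}_s-X^{(i)}_{\ell,s_{-i}}\bigr),\qquad p\in\RR^S .
\]
This form depends only on the \emph{slice} $(p_s)_{s_i=k}$ of $p$.

\begin{definition}
Let $C_G$ be the cone of all $p\in\RR^S_{\geq0}$ that satisfy the \emph{incentive constraints} $H^{(i)}_{k,\ell}(p)\geq0$. The \emph{correlated equilibrium polytope} $P_G$ consists of the points of $C_G$ with coordinate sum $1$. A strategy $k$ of player $i$ is \emph{strict} at $p\in C_G$ if $H^{(i)}_{k,\ell}(p)>0$ for all $\ell\neq k$.
\end{definition}

The polytope is non-empty, so $\dim C_G=\dim P_G+1$. It is \emph{full-dimensional} if $\dim P_G=D-1$. We call a strategy \emph{dominated} if some mixed strategy of the same player pays strictly more against every profile of the opponents. The sets $U_i$ of undominated strategies and the number $\tau(G)$ are as in the introduction.

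\begin{remark}\label{rem:dim}
There are two immediate bounds on the dimension.
\begin{enumerate}
\item A dominated strategy has a zero slice in every $p\in C_G$, so $\dim P_G+1\leq\prod_i|U_i|$. The same observation, applied in each round of elimination, gives $\dim P_G+1\leq\tau(G)$.
\item Let $V_i$ be the set of strategies of player $i$ that are strict at a given $p\in C_G$. If $s\in\prod_iV_i$, then every incentive constraint involving $p_s$ is strict, so $p+\eta e_s\in C_G$ for small $\eta>0$. Hence $\dim P_G+1\geq\prod_i|V_i|$.
\end{enumerate}
\end{remark}

\begin{definition}
A \emph{weight vector} is a family $\lambda=(\lambda^{(i)}_{k,\ell})$ of non-negative numbers, one for each incentive constraint. It is a \emph{dual vector} of $G$ if
\[
F_\lambda(s):=\sum_{i=1}^n\sum_{\ell\neq s_i}\lambda^{(i)}_{s_i,\ell}\bigl(X^{(i)}_{\ell,s_{-i}}-X^{(i)}_s\bigr)\geq0\qquad\text{for all }s\in S .
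\]
A strategy $k$ of player $i$ is \emph{active} for $\lambda$ if $\lambda^{(i)}_{k,\ell}>0$ for some $\ell$. Let $A_i$ be the set of these strategies and $r_i:=|A_i|$. The tuple $r=(r_1,\dots,r_n)$ is the \emph{type} of $\lambda$. A profile $s$ is \emph{active} if $s_i\in A_i$ for some $i$.
\end{definition}

The next lemma is the usual complementary slackness argument; compare \cite{Myerson,Viossat03}. It holds for every game, generic or not.

\begin{lemma}\label{lem:dual}
Let $G$ be a game.
\begin{enumerate}
\item A strategy that is strict at some $p\in C_G$ is inactive for every dual vector.
\item There is a dual vector whose type satisfies $\prod_i(d_i-r_i)\leq\dim P_G+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the matrix whose rows are the forms $H^{(i)}_{k,\ell}$, so that $F_\lambda=-H^T\lambda$. For $p\in C_G$ and a dual vector $\lambda$ we have $0\leq\ip{p}{F_\lambda}=-\ip{\lambda}{Hp}\leq0$. This gives (1). By Tucker's theorem \cite{Tucker}, for any real matrix $H$ there are $p,\lambda\geq0$ with $Hp\geq0$ and $H^T\lambda\leq0$ such that all entries of $\lambda+Hp$ are positive. Every strategy that is inactive for this $\lambda$ is strict at this $p$. Now (2) follows from Remark~\ref{rem:dim}(2).
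\end{proof}

From now on $G$ is a Gaussian game. We write $Z$ for a standard normal variable and $\Phi$ for its distribution function. We freely use the Chernoff--Hoeffding bounds, Cram\'er's theorem, the bound $\PP(|Z|\geq x)\leq e^{-x^2/2}$ for $x\geq 0$, and the estimate $\PP(Z\geq x)=e^{-(1+o(1))x^2/2}$ as $x\to\infty$. We also need the following three results.

\begin{theorem}[Slepian \cite{Slepian}]\label{thm:slepian}
Let $(V_s)$ and $(W_s)$ be centered Gaussian vectors with unit variances such that $\EE V_sV_{s'}\leq\EE W_sW_{s'}$ for all $s,s'$. Then $\PP(\min_sV_s\geq c)\leq\PP(\min_sW_s\geq c)$ for every $c\in\RR$.
\end{theorem}

\begin{theorem}[Gaussian Brascamp--Lieb inequality, {\cite[Theorem 1(i)]{CDP}}]\label{thm:BL}
Let $Y_s=\ip{y_s}{X}$, where $X$ is a standard Gaussian vector and the $y_s$ are finitely many unit vectors. Suppose that the numbers $\kappa_s\geq1$ satisfy $\sum_s\ip{y_s}{z}^2/\kappa_s\leq|z|^2$ for all $z$. Equivalently, the covariance matrix of $(Y_s)$ is at most $\operatorname{diag}(\kappa_s)$ in the semidefinite order. Then for all measurable $f_s\geq0$,
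\[
\EE\prod_sf_s(Y_s)\leq\prod_s\bigl(\EE f_s(Z)^{\kappa_s}\bigr)^{1/\kappa_s}.
\]
\end{theorem}

\begin{theorem}[Wendel \cite{Wendel}]\label{thm:wendel}
Let $\xi_1,\dots,\xi_u$, where $u\geq N$, be independent symmetric random vectors in $\RR^N$. Assume that any $N$ of them are almost surely linearly independent. The probability that they lie in a common closed linear half-space is $2^{-(u-1)}\sum_{j<N}\binom{u-1}{j}$.
\end{theorem}

To state the main theorem, assume that $d_1=\dots=d_n=d$. For an integer $1\leq t<D$, define $m\geq0$ and $a\in[d-1]$ by $ad^m\leq t<(a+1)d^m$, and put
\[
\Lambda(t):=d^m\log(d-a+1)+\sum_{j=m+1}^{n-1}d^j\log d .
\]
This function is non-increasing, with $\Lambda(1)=\frac{D-1}{d-1}\log d$ and $\Lambda(D-1)=M\log2$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a $D_0$ with the following property. If $n,d\geq2$ and $D=d^n\geq D_0$, then a Gaussian game with $n$ players and $d$ strategies each satisfies, for all integers $1\leq t<D$,
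\[
e^{-\Lambda(t)}\ \leq\ \PP(\tau(G)\leq t)\ \leq\ \PP(\dim P_G<t)\ \leq\ e^{-(1-\eps)\Lambda(t)} .
\]
\end{theorem}

\begin{example}[Binary games]
A $2\times2$ game has four independent payoff differences, and $P_G$ is full-dimensional for two of their sixteen sign patterns \cite[Section 4]{BHP}. For the other patterns it is a point. The correlated equilibrium is therefore unique with probability $7/8$. For $n$ players with two strategies each, we have $\Lambda(t)=(2^n-2^{\lfloor\log_2t\rfloor})\log2$. Thus the probability of uniqueness is $2^{-(1+o(1))2^n}$, which is doubly exponentially small in $n$. \QEDA
\end{example}

\section{Proof of the main theorem}

In this section every player has $d$ strategies, so $M=d^{n-1}\geq\sqrt D$. An \emph{$i$-line} is a set of $d$ profiles that differ only in the $i$-th coordinate. Let $X_{i,s}\in\RR^d$ list the payoffs of player $i$ on the $i$-line through $s$. There are $nM$ lines, and the corresponding vectors are independent standard Gaussian vectors.

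Let $\lambda$ be a weight vector. For $k\in A_i$ we write $\lambda^{(i)}_{k,\ell}=\rho_{ik}\,\mu_{ik}(\ell)$, where $\rho_{ik}>0$ and $\mu_{ik}$ is a probability vector on $[d]$ with $\mu_{ik}(k)=0$. Then
\begin{equation}\label{eq:F}
F_\lambda(s)=\sum_{i:\ s_i\in A_i}\rho_{is_i}\ip{\mu_{is_i}-e_{s_i}}{X_{i,s}} .
\end{equation}
For fixed $\lambda$, this is a centered Gaussian variable with variance
\begin{equation}\label{eq:var}
\sigma_\lambda(s)^2=\sum_{i:\ s_i\in A_i}\rho_{is_i}^2\bigl(1+|\mu_{is_i}|^2\bigr).
\end{equation}

\begin{definition}
Put $\kappa_i:=\min(r_i,d-1)$. For an active profile $s$, put $\kappa(s):=\max\{\kappa_i\mid s_i\in A_i\}$. With the decreasing function $h(x):=\log(1+x)/x$, we define the \emph{cost} of the type $r$ as
\[
R(r):=\sum_{s\text{ active}}h(\kappa(s)).
\]
It depends only on $r$ and is symmetric in $r_1,\dots,r_n$.
\end{definition}

Our key inequality says that a fixed weight vector of type $r$ is a dual vector with probability at most $e^{-R(r)}$. We prove it in a form that tolerates small errors.

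\begin{proposition}\label{prop:sharp}
Fix a weight vector $\lambda$, a set $T$ of active profiles, and $0\leq\delta\leq1/3$. Then
\[
\PP\bigl(F_\lambda(s)\geq-\delta\sigma_\lambda(s)\text{ for all }s\in T\bigr)\leq\exp\Bigl(-(1-3\delta)\sum_{s\in T}h(\kappa(s))\Bigr).
\]
\end{proposition}

\begin{proof}
For $k\in A_i$ consider the unit vectors
\[
v_{ik}:=\frac{\mu_{ik}-e_k}{\sqrt{1+|\mu_{ik}|^2}},\qquad u_{ik}:=\frac{\mu_{ik}}{|\mu_{ik}|}.
\]
By \eqref{eq:F} and \eqref{eq:var}, there are constants $w_i(s)\geq0$ with $\sum_{i:\,s_i\in A_i}w_i(s)^2=1$ such that
\[
V_s:=\frac{F_\lambda(s)}{\sigma_\lambda(s)}=\sum_{i:\ s_i\in A_i}w_i(s)\ip{v_{is_i}}{X_{i,s}} .
\]
Let $(Z_s)_{s\in T}$ be independent standard normal variables, independent of the game, and set
\[
Y_s:=\sum_{i:\ s_i\in A_i}w_i(s)\ip{u_{is_i}}{X_{i,s}},\qquad W_s:=\frac{Y_s+Z_s}{\sqrt2}.
\]
The variables $V_s$, $Y_s$ and $W_s$ all have variance $1$.

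We first compare $V$ with $W$. For distinct $k,k'\in A_i$ we have
\[
\ip{\mu_{ik}-e_k}{\mu_{ik'}-e_{k'}}\leq\ip{\mu_{ik}}{\mu_{ik'}}=|\mu_{ik}|\,|\mu_{ik'}|\,\ip{u_{ik}}{u_{ik'}} .
\]
A probability vector $\mu$ satisfies $|\mu|/\sqrt{1+|\mu|^2}\leq1/\sqrt2$. Since $\ip{u_{ik}}{u_{ik'}}\geq0$, it follows that
\begin{equation}\label{eq:half}
\ip{v_{ik}}{v_{ik'}}\leq\tfrac12\ip{u_{ik}}{u_{ik'}} .
\end{equation}
Two distinct profiles $s,s'$ share at most one line. If they share an $i$-line and $s_i,s_i'\in A_i$, then multiplying \eqref{eq:half} by $w_i(s)w_i(s')$ gives $\EE V_sV_{s'}\leq\EE W_sW_{s'}$. In all other cases both covariances vanish. Put $\beta:=\sqrt2\,\delta<1$. Theorem~\ref{thm:slepian}, followed by integration over the $Z_s$, gives
\begin{equation}\label{eq:slep}
\PP(V_s\geq-\delta\text{ for all }s\in T)\leq\EE\prod_{s\in T}\Phi(Y_s+\beta).
\end{equation}

Next we check the hypothesis of Theorem~\ref{thm:BL}. For every $z\in\RR^d$,
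\begin{equation}\label{eq:frame}
\sum_{k\in A_i}\ip{u_{ik}}{z}^2\leq\kappa_i|z|^2 .
\end{equation}
Indeed, the $k$-th entry of $u_{ik}$ is zero, so the $k$-th term is at most $|z|^2-z_k^2$. The sum is thus at most $r_i|z|^2$ and also at most $(d-1)|z|^2$. Now use the Cauchy--Schwarz inequality, the bound $\kappa(s)\geq\kappa_i$ for $s_i\in A_i$, and \eqref{eq:frame} on each line. For every value of $X\in\RR^{nD}$ we get
\[
\sum_{s\in T}\frac{Y_s^2}{\kappa(s)}\leq\sum_{i=1}^n\ \sum_{s:\ s_i\in A_i}\frac{\ip{u_{is_i}}{X_{i,s}}^2}{\kappa_i}\leq|X|^2 .
\]
Hence the right-hand side of \eqref{eq:slep} is at most $\prod_{s\in T}\bigl(\EE\,\Phi(Z+\beta)^{\kappa(s)}\bigr)^{1/\kappa(s)}$.

Finally, $\Phi(Z)$ is uniform on $[0,1]$. For $\kappa\geq1$, a change of variable and H\"older's inequality give
\[
\EE\,\Phi(Z+\beta)^\kappa\leq\EE\bigl[\Phi(Z)^\kappa e^{\beta Z}\bigr]\leq\bigl(\EE\,\Phi(Z)^{\frac{\kappa}{1-\beta}}\bigr)^{1-\beta}e^{\beta/2}\leq(1+\kappa)^{-(1-2\beta)},
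\]
where the last step uses $e^{1/2}\leq1+\kappa$. As $2\beta\leq3\delta$, the proposition follows.
\end{proof}

For $f\in[d]^n$ define
\[
\Psi(f):=\sum_{i=1}^nf_1\cdots f_{i-1}\,d^{\,n-i}\log(d+1-f_i).
\]
Suppose that $f_i=d-r_i$, and let $i(s)$ be the first player whose strategy in $s$ is active. There are $f_1\cdots f_{i-1}r_id^{\,n-i}$ profiles with $i(s)=i$, so $\Psi(f)=\sum_{s\text{ active}}h(r_{i(s)})$. Since $h$ is decreasing, we obtain
\begin{equation}\label{eq:psi}
R(r)\leq\Psi(f),\qquad\text{with equality if }f_1\leq\dots\leq f_n .
\end{equation}

\begin{example}[Iterated dominance is extremal]\label{ex:dominance}
Let $f_1\leq\dots\leq f_n$ lie in $[d]$, and put $A_i:=\{f_i+1,\dots,d\}$. Let $\mathcal E$ be the following event: for each $i$, strategy $1$ of player $i$ pays strictly more than all strategies in $A_i$ on every $i$-line with $s_j\leq f_j$ for all $j<i$. On $\mathcal E$ the sets $A_1,\dots,A_n$ can be eliminated in this order, so $\tau(G)\leq f_1\cdots f_n$. The conditions on different lines are independent, and each condition for player $i$ has probability $1/(d+1-f_i)$. Hence
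\[
\PP(\mathcal E)=e^{-\Psi(f)}=e^{-R(r)} .
\]
Now take $\mu_{ik}=e_1$ and $\rho_{ik}=\eta^i$. As $\eta\to0$, the indicator of the event that $\lambda$ is a dual vector converges almost surely to the indicator of $\mathcal E$. So the bound $e^{-R(r)}$ is the best possible for every type with all $r_i<d$. \QEDA
\end{example}

The cheapest way to remove profiles is to reduce the players one after the other.

\begin{lemma}\label{lem:rate}
If $1\leq t<D$ and $\prod_i(d-r_i)\leq t$, then $R(r)\geq\Lambda(t)$. In particular, $R(r)\geq M\log2$ for every $r\neq0$.
\end{lemma}

\begin{proof}
If some $r_i$ equals $d$, then $R(r)=Dh(d-1)>\Lambda(1)\geq\Lambda(t)$. Otherwise put $f_i:=d-r_i\in[d]$ and sort these numbers increasingly, so that $R(r)=\Psi(f)$.

Suppose that two consecutive entries $x\leq y$ of $f$ lie strictly between $1$ and $d$, and replace them by $x-1$ and $y+1$. Their product decreases, so the later terms of $\Psi$ do not increase. The sum of the two terms belonging to $x$ and $y$ does not increase either, provided that
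\begin{equation}\label{eq:exchange}
d\log(d+2-x)+(x-1)\log(d-y)\leq d\log(d+1-x)+x\log(d+1-y).
\end{equation}
To verify this, put $u:=d+1-x$ and $v:=d-y$, so that $1\leq v<u$. The function $z\mapsto(z+x-1)\log(1+1/z)$ is decreasing because $x\geq2$. Moreover, $(1+1/v)^v\leq v+1$. Therefore
\[
d\log\Bigl(1+\frac1u\Bigr)\leq(v+x-1)\log\Bigl(1+\frac1v\Bigr)\leq x\log(v+1)-(x-1)\log v,
\]
which is \eqref{eq:exchange}. By \eqref{eq:psi}, sorting the new tuple does not increase $\Psi$.

Each such step lowers $f_1\cdots f_n$, so the process ends. It ends at a tuple $(1,\dots,1,a',d,\dots,d)$ with $a'\in[d-1]$, with $m'$ entries equal to $d$, and with $a'd^{m'}\leq t$. The value of $\Psi$ there is $\Lambda(a'd^{m'})\geq\Lambda(t)$. For the last assertion, take $t=D-1$.
\end{proof}

The dual vector in Lemma~\ref{lem:dual} depends on the game. We now show that this dependence does not affect the exponent, as long as the number of active strategies is somewhat smaller than $M$.

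\begin{proposition}\label{prop:net}
Let $L:=\log D$ be larger than a suitable absolute constant. Let $r\neq0$ be a type with $N:=r_1+\dots+r_n\leq M/L^{11}$. Then
\[
\PP(G\text{ has a dual vector of type }r)\leq2\exp\bigl(-(1-26/L)R(r)\bigr).
\]
\end{proposition}

\begin{proof}
Write $R:=R(r)$. Call an $i$-line \emph{bad} if some payoff of player $i$ on it exceeds $L$ in absolute value, and \emph{good} otherwise. Let $b:=\lceil3R/L^2\rceil$. Since $nD\leq D^2$, the probability that there are at least $b$ bad lines is at most
\[
\bigl(nDe^{-L^2/2}\bigr)^b\leq e^{-bL^2/3}\leq e^{-R}.
\]

Suppose that $G$ has fewer than $b$ bad lines and a dual vector $\lambda$ of type $r$. Let $T$ be the set of active profiles $s$ such that the $i$-line through $s$ is good whenever $s_i\in A_i$. A bad $i$-line excludes $r_i$ profiles. If $r_i>0$, their total contribution to $R$ is at most $r_ih(\kappa_i)\leq2\log d\leq L$. Thus
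\begin{equation}\label{eq:T}
\sum_{s\in T}h(\kappa(s))\geq(1-3/L)R .
\end{equation}

We round $\lambda$ to a weight vector $\lambda'$ with the same active strategies, in two steps.

First, for $k\in A_i$, let $\mu'_{ik}$ be the empirical distribution of $\lceil L^8\rceil$ independent samples from $\mu_{ik}$. On a good $i$-line, Hoeffding's inequality shows that
\begin{equation}\label{eq:sample}
|\ip{\mu'_{ik}-\mu_{ik}}{X_{i,s}}|\leq L^{-2}
\end{equation}
fails with probability at most $2e^{-L^2/2}$. As $2Me^{-L^2/2}<1$, we can fix samples for which \eqref{eq:sample} holds on all good $i$-lines.

Second, list the numbers $\rho_{ik}$ as $\rho_1\geq\dots\geq\rho_N$. Put $\rho_1':=1$, and obtain $\rho'_{j+1}/\rho'_j$ by rounding $\rho_{j+1}/\rho_j$ up to a multiple of $1/\lceil NL^3\rceil$. All these ratios lie in $(0,1]$, so
\begin{equation}\label{eq:ratio}
|\rho'_{j'}/\rho'_j-\rho_{j'}/\rho_j|\leq L^{-3}\qquad\text{for all }j\leq j' .
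\end{equation}

Let $s\in T$, and let $\rho_j$ be the first number in the list that belongs to an active strategy of $s$. By \eqref{eq:sample} and \eqref{eq:ratio}, corresponding terms of $F_\lambda(s)/\rho_j$ and $F_{\lambda'}(s)/\rho'_j$ in \eqref{eq:F} differ by at most $L^{-2}+2L\cdot L^{-3}=3L^{-2}$. There are at most $n\leq L/\log2$ terms. Since $F_\lambda(s)\geq0$ and $\sigma_{\lambda'}(s)\geq\rho_j'$, we conclude that
\begin{equation}\label{eq:approx}
F_{\lambda'}(s)\geq-\frac5L\,\sigma_{\lambda'}(s)\qquad\text{for all }s\in T .
\end{equation}

The pair $(\lambda',T)$ belongs to a finite family that does not depend on the game. Counting the active sets, the samples, the orders and the ratios, the number of possibilities for $\lambda'$ is at most
\[
d^N\cdot d^{N\lceil L^8\rceil}\cdot N!\cdot\lceil NL^3\rceil^N\leq e^{NL^{10}}\leq e^{M/L}\leq e^{2R/L},
\]
where the last step uses Lemma~\ref{lem:rate}. Given $\lambda'$, the set $T$ is determined by the bad lines, for which there are at most $(nM+1)^{b-1}\leq e^{6R/L}$ possibilities. For a fixed pair satisfying \eqref{eq:T}, Proposition~\ref{prop:sharp} bounds the probability of \eqref{eq:approx} by $\exp(-(1-18/L)R)$. A union bound completes the proof.
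\end{proof}

For three or more players and large $D$, every type satisfies the hypothesis on $N$. For two players $N$ can be as large as $2M$. We show directly that such dual vectors are too rare to matter. The idea is that a game would need a few exceptionally good strategies to have one. Unless these are very good indeed, we can beat them with a correlated equilibrium supported on profiles where both payoffs are high.

\begin{proposition}\label{prop:two}
Fix $0<\eps<1/10$. For large $d$, the following holds for a Gaussian $d\times d$ game with probability at least $1-d^{-(1-6\eps)d}$. There is a $p\in C_G$ at which all but at most $2\lceil d^{1-\eps/4}\rceil$ strategies of each player are strict.
\end{proposition}

\begin{proof}
We call the strategies of player $1$ rows and those of player $2$ columns. Put
\[
(a_{kj}):=\frac{X^{(1)}}{\sqrt{2\log d}},\qquad(b_{kj}):=\frac{X^{(2)}}{\sqrt{2\log d}},\qquad K:=\lceil300/\eps^3\rceil,\qquad x:=\lceil d^{1-\eps/4}\rceil .
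\]
A pair $(\alpha,\beta)$ of positive numbers is \emph{admissible} if $\alpha^2$ and $\beta^2$ are integer multiples of $\eps$ and $\alpha^2+\beta^2\leq1-\eps$. The number of such pairs does not depend on $d$. Each of them defines a bipartite graph, in which row $k$ is adjacent to column $j$, written $k\sim j$, if $a_{kj}\geq\alpha$ and $b_{kj}\geq\beta$. The edges appear independently with a probability $q\geq d^{-1+\eps-o(1)}$.

Call a row $k$ \emph{exceptional} for this graph if there is a row $\ell\neq k$, its \emph{witness}, with
\[
\sum_{j}a_{\ell j}^2\leq\frac dK\qquad\text{and}\qquad\sum_{j:\ k\sim j}\min\bigl(|a_{\ell j}|,1/\eps\bigr)\geq\frac{2qd}{\sqrt K}.
\]
Exceptional columns are defined in the same way, using $b$. We claim that each of the following properties fails with probability $o(d^{-(1-6\eps)d})$.
\begin{enumerate}
\item The squared norms of any $K$ rows of $a$ and any $K$ columns of $b$ add up to at most $(1-5\eps)d$.
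\item Fewer than $\eps^2d$ entries of $a$ and $b$ exceed $1/\eps$ in absolute value.
\item For every admissible pair, any set $I'$ of rows and any set $J'$ of columns with $|I'||J'|\geq d^{2-\eps/2}$ span at least $q|I'||J'|/2$ edges.
\item For every admissible pair, fewer than $x$ rows and fewer than $x$ columns are exceptional.
\end{enumerate}

Since $\EE e^{(1-\eps)Z^2/2}=\eps^{-1/2}$, property (1) fails with probability at most $d^{2K}\eps^{-Kd}d^{-(1-\eps)(1-5\eps)d}$. Property (2) fails with probability at most $(2d^{2-1/\eps^2})^{\eps^2d}$. For a given pair, (3) fails with probability at most $4^d\exp(-qd^{2-\eps/2}/8)\leq\exp(-d^{1+\eps/2-o(1)})$.

For (4), suppose that $x$ rows are exceptional, and choose a witness for each. A directed graph with out-degrees at most one is $3$-colourable. So there is a set of $\lceil x/3\rceil$ exceptional rows that contains none of the witnesses of its members. Fix such a set and its witnesses, and condition on the rows of $a$ outside the set. The edges at the rows in the set are still independent, with probability $q$. If a witness has squared norm at most $d/K$, then the corresponding sum over neighbours has mean at most $qd/\sqrt K$, by Cauchy--Schwarz. Its terms lie in $[0,1/\eps]$. The Chernoff bound and a union bound over the sets and witnesses now bound the probability by
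\[
\Bigl(d^2\exp\bigl(-\eps qd/(3\sqrt K)\bigr)\Bigr)^{\lceil x/3\rceil}\leq\exp\bigl(-d^{1+3\eps/4-o(1)}\bigr).
\]
The same argument applies to columns. This proves the claim, and we assume (1)--(4) from now on.

Call the $K$ rows of $a$ of largest norm \emph{heavy}, and likewise the $K$ columns of $b$ of largest norm. Let $\theta_1d$ and $\theta_2d$ be their respective total squared norms. By (1), we have $\theta_1+\theta_2\leq1-5\eps$, and all other rows of $a$ and columns of $b$ have squared norm at most $d/K$. There is therefore an admissible pair with
\[
\theta_1+\eps\leq\alpha^2<\theta_1+2\eps,\qquad\theta_2+\eps\leq\beta^2<\theta_2+2\eps .
\]
We work in its graph. Let $J$ be the set of columns $j$ such that $a_{\ell j}<\alpha$ for every heavy row $\ell$ and $|a_{\ell j}|\leq1/\eps$ for every row $\ell$. The first condition excludes at most $\theta_1d/\alpha^2\leq(1-\eps)d$ columns. Together with (2), this gives $|J|\geq\eps d/2$. Define a set $I$ of rows in the same way from $b$ and $\beta$, so that $|I|\geq\eps d/2$.

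Start with all rows and columns that are not exceptional. As long as possible, delete a row with fewer than $\eps qd/8$ neighbours among the remaining columns of $J$, or a column with fewer than $\eps qd/8$ neighbours among the remaining rows of $I$. This process deletes fewer than $x$ rows and fewer than $x$ columns. Indeed, suppose that the number of deleted rows reaches $x$ first. At that moment the remaining part $J'$ of $J$ has size at least $\eps d/2-2x\geq\eps d/4$. The deleted rows send fewer than $x\eps qd/8\leq qx|J'|/2$ edges to $J'$. Since $x|J'|\geq d^{2-\eps/2}$, this contradicts (3). The case of columns is symmetric.

Let $k$ be a row that remains at the end, and let $N_k$ be the set of its remaining neighbours in $J$. Then
\begin{equation}\label{eq:best}
\sum_{j\in N_k}a_{kj}\geq\alpha|N_k|>\sum_{j\in N_k}a_{\ell j}\qquad\text{for all }\ell\neq k .
\end{equation}
For heavy $\ell$, the second inequality holds by the definition of $J$. For any other $\ell$, it holds because $k$ is not exceptional:
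\[
\sum_{j\in N_k}a_{\ell j}<\frac{2qd}{\sqrt K}\leq\frac{16}{\eps\sqrt K}|N_k|<\sqrt\eps\,|N_k|\leq\alpha|N_k| .
\]
The analogue of \eqref{eq:best} holds for every remaining column.

For an edge $k\sim j$ between a remaining row and a remaining column, put $p_{kj}:=1$ if $k\in I$ and $j\in J$, and $p_{kj}:=\eta$ if exactly one of these two conditions holds. All other entries of $p$ are zero. The slice of a remaining row $k$ is $\eta\mathbf 1_{N_k}$ if $k\notin I$, and $\mathbf 1_{N_k}+O(\eta)$ if $k\in I$. Columns behave in the same way. By \eqref{eq:best}, for small $\eta>0$ all incentive constraints of remaining strategies hold strictly. The other strategies have zero slices, so $p\in C_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is Example~\ref{ex:dominance} for $f=(1,\dots,1,a,d,\dots,d)$, with $m$ entries equal to $d$. The second is Remark~\ref{rem:dim}(1). It suffices to prove the third with $8\eps$ in place of $\eps$, for $\eps<1/10$.

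Let $\mathcal B$ be the event that $G$ has a dual vector with more than $M/L^{11}$ active strategies, where $L=\log D$. If $n\geq3$, then $nd\leq2L\sqrt M\leq M/L^{11}$ for large $D$, so $\mathcal B$ is empty. If $n=2$, then $4\lceil d^{1-\eps/4}\rceil\leq M/L^{11}$ for large $D$. In this case Proposition~\ref{prop:two} and Lemma~\ref{lem:dual}(1) give
\[
\PP(\mathcal B)\leq d^{-(1-6\eps)d}\leq e^{-(1-7\eps)\Lambda(t)},
\]
because $\Lambda(t)\leq\Lambda(1)=(d+1)\log d$.

If $\dim P_G<t$, then by Lemma~\ref{lem:dual}(2) there is a dual vector whose type satisfies $\prod_i(d-r_i)\leq t$. Such a type is non-zero and has $R(r)\geq\Lambda(t)$, by Lemma~\ref{lem:rate}. There are $(d+1)^n\leq D^2$ types. Proposition~\ref{prop:net} thus yields
\[
\PP(\dim P_G<t)\leq e^{-(1-7\eps)\Lambda(t)}+2D^2e^{-(1-26/L)\Lambda(t)} .
\]
Since $\Lambda(t)\geq\sqrt D\log2$, this is at most $e^{-(1-8\eps)\Lambda(t)}$ once $D$ exceeds a bound that depends only on $\eps$.
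\end{proof}

\begin{example}[Two players]
Let $n=2$ and fix $0<\theta<1$. Then $\Lambda(t)\sim d\log d$ uniformly for $1\leq t\leq\theta d^2$. So the polytope of a $d\times d$ game loses at least one percent of its dimension with probability $d^{-(1+o(1))d}$. This is the same exponent as for a collapse to a single point. \QEDA
\end{example}

\section{Games of arbitrary format}

We now consider any sequence of formats with $D\to\infty$; the number of players may vary. An event holds \emph{with high probability} if its probability tends to $1$. To prove such a statement we may pass to subsequences, and we do so to separate cases. We abbreviate $d:=d_1$. For $k\in[d]$, let $x_k\in\RR^M$ be the vector of payoffs of player $1$ for strategy $k$.

If $d$ is not too large, there is an explicit interior point of $C_G$.

\begin{lemma}\label{lem:explicit}
If $\log d\leq\sqrt M$, then with high probability there is a $p\in C_G$ at which all strategies are strict.
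\end{lemma}

\begin{proof}
The hypothesis forces $M\to\infty$. Put
\[
p_s:=1+\frac1{2n}\sum_{i=1}^n\operatorname{sign}X^{(i)}_s\in[1/2,3/2].
\]
Then $H^{(i)}_{k,\ell}(p)$ is a sum of $D/d_i\geq M$ independent terms. Each term has mean $\EE|Z|/(2n)$ and is at most $\frac32|X^{(i)}_s-X^{(i)}_{\ell,s_{-i}}|$ in absolute value. By Hoeffding's inequality for subgaussian variables, $\PP(H^{(i)}_{k,\ell}(p)\leq0)\leq2e^{-cM/n^2}$ for an absolute constant $c>0$. There are at most $ne^{2\sqrt M}$ constraints, and $n\leq1+\log_2M$. So a union bound applies.
\end{proof}

In the opposite case, the first player has many undominated strategies.

\begin{lemma}\label{lem:many}
If $\log d>\sqrt M$, then $|U_1|/M^2\to\infty$ in probability.
\end{lemma}

\begin{proof}
Here $d\to\infty$. Fix $0\leq\rho<1$, and let $Q$ be a set of $d^{o(1)}$ non-negative unit vectors in $\RR^M$ with pairwise inner products at most $\rho$. Choose $\eta>0$ with $(1+\eta)\sqrt{2+2\rho}<2(1-\eta)$. For distinct $u,u'\in Q$, the inequalities
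\[
\max_k\ip{x_k}{u}\geq(1-\eta)\sqrt{2\log d},\qquad\max_k\ip{x_k}{u+u'}\leq(1+\eta)\sqrt{2+2\rho}\,\sqrt{2\log d}
\]
fail with probability at most $\exp(-d^{\eta-o(1)})$ and $d^{-2\eta}$, respectively. With high probability they hold for all $u,u'$. Then no $k$ maximizes $\ip{x_k}{u}$ for two different $u\in Q$. A maximizer is undominated, so $|U_1|\geq|Q|$.

If $M$ is constant, take for $Q$ an arbitrarily large fixed set. If $M\to\infty$, take the normalized indicator vectors of the three-element subsets of $[M]$. Then $\rho=2/3$ and $|Q|=\binom M3\leq(\log d)^6$.
\end{proof}

We use these strategies to satisfy the constraints of all other players at once. The counting of signs behind Theorem~\ref{thm:wendel} was applied to random zero-sum games by Cover \cite{Cover}.

\begin{theorem}\label{thm:typical}
With high probability, $U_i=[d_i]$ for all $i\geq2$, and there is a correlated equilibrium at which every undominated strategy is strict. In that case $\dim P_G=|U_1|\cdots|U_n|-1$.
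\end{theorem}

\begin{proof}
The formula for the dimension follows from Remark~\ref{rem:dim}. By Lemma~\ref{lem:explicit}, we may assume that $\log d>\sqrt M$.

For $k\in[d]$ let $\nu_k:=\max_q\min_{\ell\neq k}\ip{x_k-x_\ell}{q}$, where $q$ ranges over the probability vectors in $\RR^M$. By the minimax theorem, $k$ is dominated if and only if $\nu_k<0$. Adding a constant to all entries of $x_k$ adds the same constant to $\nu_k$, so almost surely $\nu_k\neq0$. Hence, almost surely, the open set
\[
Q_k:=\{q\in(0,1)^M\mid\ip{x_k}{q}>\ip{x_\ell}{q}\text{ for all }\ell\neq k\}
\]
is non-empty for every $k\in U_1$.

Condition on $X^{(1)}$. For $k\in U_1$, draw $q_k$ uniformly from $Q_k$, independently of each other and of the remaining payoffs. Let $N:=\sum_{i\geq2}d_i(d_i-1)\leq M^2$. Let $\xi_k\in\RR^N$ list the values of the incentive forms of the players $2,\dots,n$ at the tensor $e_k\otimes q_k$. This vector depends only on $q_k$ and on the payoffs $X^{(i)}_s$ with $i\geq2$ and $s_1=k$, and it is linear in these payoffs. Thus the $\xi_k$ are independent and symmetric.

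For a fixed non-zero $\omega\in\RR^N$, the expression $\ip{\omega}{\xi_k}$ is a non-zero polynomial in $q_k$ and the payoffs. Indeed, for $s_1=k$, $i\geq2$ and $\ell\neq s_i$, the coefficient of $q_k(s_{-1})X^{(i)}_{\ell,s_{-i}}$ is $-\omega^{(i)}_{s_i,\ell}$. So $\xi_k$ lies in any given linear hyperplane with probability zero, and any $N$ of these vectors are almost surely linearly independent.

By Lemma~\ref{lem:many} and Theorem~\ref{thm:wendel}, with high probability the $\xi_k$ lie in no closed linear half-space. They then generate $\RR^N$ as a cone. Hence there are $w_k\geq0$ such that all entries of $\sum_kw_k\xi_k$ are positive, and after a small perturbation all $w_k$ are positive. Put $p:=\sum_{k\in U_1}w_k\,e_k\otimes q_k$. The constraints of the players $i\geq2$ hold strictly by the choice of the $w_k$. Those of the strategies in $U_1$ hold strictly because $q_k\in Q_k$. The other strategies of player $1$ have zero slices. So $p\in C_G$, and its normalization is the required equilibrium. A strict strategy is undominated, which gives $U_i=[d_i]$ for $i\geq2$.
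\end{proof}

It remains to decide when the first player has a dominated strategy. We first record some estimates for $c^*$. The derivative of $\gamma^2\log\frac2{1+\gamma}$ has the sign of $2\log\frac2{1+\gamma}-\frac\gamma{1+\gamma}$. This expression is decreasing, positive at $3/5$ and negative at $2/3$. So the maximizer $\gamma_*$ satisfies
\begin{equation}\label{eq:cstar}
\frac35<\gamma_*<\frac23,\qquad c^*=\frac{\gamma_*^3}{2(1+\gamma_*)}<\frac4{45}<\frac13\log\frac43 .
\end{equation}
We write $x_+$ for the entrywise positive part of a vector $x$. For a standard Gaussian $x\in\RR^M$ and $\theta\geq0$,
\begin{equation}\label{eq:mgf}
\EE\,e^{-\theta|x_+|^2/2}=\Bigl(\frac{1+\gamma}2\Bigr)^M,\qquad\text{where }\gamma=(1+\theta)^{-1/2}.
\end{equation}

\begin{theorem}\label{thm:threshold}
If $\limsup(\log d)/M<c^*$, then with high probability $P_G$ is full-dimensional. If $\liminf(\log d)/M>c^*$, then with high probability it is not.
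\end{theorem}

\begin{proof}
By Theorem~\ref{thm:typical}, it suffices to show that with high probability $U_1=[d]$ in the first case and $U_1\neq[d]$ in the second.

In the first case $M\to\infty$, and by Lemma~\ref{lem:explicit} we may assume $d\geq3$. Fix $k$ and write $x:=x_k$. If $k$ is dominated, then $x\leq\sum_{\ell\neq k}\mu_\ell x_\ell$ entrywise for some probability vector $\mu$ on $[d]\setminus\{k\}$. We distinguish two possibilities.

Suppose that all $\mu_\ell\leq1/2$. Then $\mu$ is a convex combination of vectors $(e_\ell+e_{\ell'})/2$ with $k,\ell,\ell'$ distinct. So some such pair satisfies $\ip{(x_\ell+x_{\ell'})/2}{x_+}\geq|x_+|^2$. Given $x$, the probability that such a pair exists is at most
\[
\min\bigl(1,d^2e^{-|x_+|^2}\bigr)\leq d^\theta e^{-\theta|x_+|^2/2}\qquad\text{for all }0\leq\theta\leq2 .
\]
(This is Gallager's refinement of the union bound \cite{Gallager}.) By \eqref{eq:cstar} we may take $\theta=\gamma_*^{-2}-1$. Using \eqref{eq:mgf} and summing over $k$, we bound the total probability by
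\[
d^{1+\theta}\Bigl(\frac{1+\gamma_*}2\Bigr)^M=\exp\bigl(\gamma_*^{-2}(\log d-c^*M)\bigr)\to0 .
\]

Suppose instead that $\mu_\ell>1/2$ for some $\ell$, and put $q:=(x-x_\ell)_+$. Then
\[
\mu_\ell|q|^2\leq\sum_{\ell'\neq k,\ell}\mu_{\ell'}\ip{x_{\ell'}-x}{q}.
\]
Hence some $\ell'\neq k,\ell$ satisfies $\ip{x_{\ell'}-x}{q}\geq|q|^2$; this is also true if $q=0$. Equivalently,
\[
\Bigl\langle x_{\ell'}-\frac{x+x_\ell}2,\,q\Bigr\rangle\geq\frac32|q|^2 .
\]
For fixed $k,\ell,\ell'$, the vector $x_{\ell'}-(x+x_\ell)/2$ is independent of $x-x_\ell$, and its entries are independent with variance $3/2$. The last inequality therefore has probability at most $\EE e^{-3|q|^2/4}=(3/4)^M$, by \eqref{eq:mgf} with $\theta=3$. The total probability is at most $d^3(3/4)^M$, which tends to $0$ by \eqref{eq:cstar}. This settles the first case.

Now consider the second case. If $M$ is bounded, then $d\to\infty$. In each of $\lfloor d/2\rfloor$ disjoint pairs of strategies, the first dominates the second with probability $2^{-M}$, independently, and we are done.

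So let $M\to\infty$. Fix $c'$ with $c^*<c'<\liminf(\log d)/M$, and put $\eta:=\sqrt{2c'}-\sqrt{2c^*}$. We have $0<2c^*<1/2=\EE Z_+^2$. By Cram\'er's theorem and \eqref{eq:mgf},
\[
-\frac1M\log\PP\bigl(|x_+|^2\leq2c^*M\bigr)\ \longrightarrow\ \sup_{0<\gamma\leq1}\Bigl(\log\frac2{1+\gamma}-(\gamma^{-2}-1)c^*\Bigr)=c^* .
\]
Hence with high probability some $x=x_k$ with $k\leq d/2$ has $|x_+|^2\leq2c^*M$. Condition on the vectors $x_k$ with $k\leq d/2$, fix such an $x$, and put $v:=x_++\eta\mathbf1$. Then $|v|^2\leq2c'M$.

Each $\ell>d/2$ satisfies $\ip{x_\ell}{v}\geq|v|^2$ with probability at least $e^{-(c'+o(1))M}$, independently. So with high probability there are at least $M$ such $\ell$. The average of the first $M$ of these vectors $x_\ell$ has the form $\alpha v+\zeta$, with $\alpha\geq1$ and $\zeta\perp v$. The selection depends only on the components along $v$. Given the selection, $\zeta$ is therefore a centered Gaussian vector whose entries have variance at most $1/M$. With probability at least $1-Me^{-\eta^2M/2}$, all of them exceed $-\eta$. In that case $\alpha v+\zeta>x_+\geq x$ entrywise, so $k$ is dominated.
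\end{proof}

\begin{example}
Consider two-player games with $\lceil e^{cM}\rceil$ rows and $M$ columns, as $M\to\infty$. For $0<c<c^*$, the polytope is full-dimensional with high probability. Now let $c^*<c<\frac12\log2\approx0.3466$. The expected number of pairs in which one pure strategy dominates another is at most $d^22^{-M}+M^22^{-d}\to0$. So with high probability $\tau(G)=D$, although $P_G$ is not full-dimensional. The comparison between $\dim P_G$ and $\tau(G)$ in Theorem~\ref{thm:intro1} therefore needs some restriction on the format. \QEDA
\end{example}

\end{document}
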